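# A short proof of well-posedness for wave equations with a timelike curve of conic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hintz proved existence and uniqueness of forward solutions, in edge Sobolev spaces of variable order, for systems of wave equations with scaling-critical singularities along a timelike curve. We deduce his theorem, in full generality, from one Carleman estimate on the whole domain. The estimate follows from one multiplier computation and one compactness argument.

## 1. Introduction

### 1.1. The theorem

We use the setting of [H]. Let $M$ be an $(n+1)$-manifold with boundary, with a collar $I_t\times[0,\bar r)_r\times Z_\omega$, where $Z=\mathbb S^{n-1}$. Extend $r$ to a smooth function that is positive on $M^\circ$. Let $g$ be a Lorentzian metric on $M^\circ$ for which $t$ extends to a global time function. In the collar,
$$g=-\mathrm dt^2+\mathrm dr^2+r^2h(t)+\tilde g,$$
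where $\tilde g$ is a quadratic form in $\mathrm dt,\mathrm dr,r\,\mathrm d\omega$ with coefficients in $rC^\infty$. Fix a Riemannian metric $g^+$ equal to $\mathrm dt^2+\mathrm dr^2+r^2h(t)$ near $\partial M$.

**The operator.** Let $P$ act on sections of a Hermitian vector bundle and have principal symbol $g^{-1}(\zeta,\zeta)\,\mathrm{Id}$. In the collar we identify the bundle, with a unitary connection, with a pullback from $Z$. There we assume
$$r^2P=(r\partial_t)^2-(r\partial_r)^2-(n-2+b)\,r\partial_r+a\,r\partial_t+\Delta+rP'.$$
Here $a,b$ are matrices depending on $(t,\omega)$, and $P'$ is a second order operator in the edge vector fields $r\partial_t,r\partial_r,\partial_\omega$. The letter $\Delta$ stands for any operator on $Z$ with principal symbol $|\eta|_h^2\,\mathrm{Id}$. All coefficients are smooth.

Fix $\ell\in\mathbb R$ and put $\beta=\ell-n/2$. Dropping $rP'$, freezing the coefficients at $t=t_0$ and conjugating by $r^\beta$ gives
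$$N=N_{t_0}=V_-V_++\alpha_{\rm out}V_-+(1-\alpha_{\rm in})V_++\Delta,\qquad V_\pm=r(\partial_t\pm\partial_r),\tag{1}$$
where
$$\alpha_{\rm out}=\ell-\tfrac12+\tfrac12(b+a),\qquad \alpha_{\rm in}=\ell-\tfrac12+\tfrac12(b-a).$$
We call any operator of the form (1), on any bundle over $Z$, a *model operator*. Its thresholds are
$$p_*(N)=\max_Z\operatorname{Re}\operatorname{spec}\alpha_{\rm in},\qquad q_*(N)=\min_Z\operatorname{Re}\operatorname{spec}\alpha_{\rm out}.$$
Let $\tilde N$ be obtained by taking the adjoint for the density $\mathrm dt\,\mathrm dr\,\mathrm dh/r$ and then reversing $t$. It is a model operator with
$$\tilde\alpha_{\rm out}=1-\alpha_{\rm in}^*,\qquad \tilde\alpha_{\rm in}=1-\alpha_{\rm out}^*.\tag{2}$$

The operator $N(z)=e^{izt}Ne^{-izt}$ acts on the cylinder $\mathcal C=\mathbb R_{\log r}\times Z$. A *mode* of $N$ is a solution of $N(z)v=0$, with $|z|=1$ and $\operatorname{Im}z\ge0$, such that:

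- all $(r\partial_r)^i\nabla_Z^jv$ are bounded for $r\le1$;
- if $\operatorname{Im}z>0$, they all decrease rapidly as $r\to\infty$;
- if $z=\pm1$, all $(r\partial_r)^i\nabla_Z^j(e^{-izr}v)$ are $O(r^C)$ as $r\to\infty$, for one fixed $C$.

**The domain.** Let
$$\Omega=\{F_i>0,\ i\text{ initial}\}\cap\{F_i<0,\ i\text{ final}\}$$
be a spacetime domain as in [H, Definition 2.2]. We use only the following properties. The closure $\bar\Omega$ is compact and is given by the non-strict inequalities. The finitely many $F_i$ are smooth on $M$, and $\mathrm dF_i$ is past timelike near $\bar\Omega\cap\{F_i=0\}$. At $\partial M$ this means that $F_i$ is constant on the fibres $\{t\}\times Z$ and that $\mathrm dF_i$, written in the frame $\mathrm dt,\mathrm dr,r\,\mathrm d\omega$, is timelike up to $r=0$. Write $\bar\Omega\cap\partial M=I_0\times Z$.

**The spaces.** Write edge covectors as $\zeta=-\sigma\,\mathrm dt/r+\xi\,\mathrm dr/r+\eta$. Let $\Sigma$ be the characteristic set of $P$. The radial sets are
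$$\mathcal R_{\rm in}=\{r=0,\ \eta=0,\ \xi=-\sigma\},\qquad \mathcal R_{\rm out}=\{r=0,\ \eta=0,\ \xi=\sigma\}.$$
Let $s$ be a smooth function on the edge cosphere bundle. Then $H_e^{s,\ell}$ is $r^\ell$ times the Sobolev space of order $s$ for the metric $r^{-2}g^+$, based on $L^2(|\mathrm dg|)$.

Consider the elements of $H_e^{s,\ell}$ supported near $\bar\Omega$ and in $\{F_i\ge0,\ i\text{ initial}\}$. Their restrictions to $\{F_i<0,\ i\text{ final}\}$ form the space $H_e^{s,\ell}(\Omega)^{\bullet,-}$, with the quotient norm. Equations are understood as distributional equations in $r>0$.

**The hypotheses.**

**(O)** Near $\bar\Omega$, the order $s$ is non-increasing along future-directed null geodesics, lifted to either half of $\Sigma$. Over $I_0$,
$$s>p_*:=\max_{t\in I_0}p_*(N_t)\ \text{ on }\mathcal R_{\rm in},\qquad s<q_*:=\min_{t\in I_0}q_*(N_t)\ \text{ on }\mathcal R_{\rm out}.$$

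**(S)** For $t\in I_0$, neither $N_t$ nor $\tilde N_t$ has a nonzero mode. For every $\lambda\in\mathbb R$, replacing $r\partial_r$ by $i\lambda$ in $N_t(0)$ gives an invertible operator on $Z$.

Condition (O) is admissibility of orders [H, Definition 3.10], without the requirement that $s$ be constant near the radial sets. Condition (S) is spectral admissibility [H, Definition 3.12]. Indeed, the solutions excluded there are exactly $r^\beta v$ with $v$ a mode of $N_t$, and $r^{2-n-\beta}v$ with $v$ a mode of $\tilde N_t$.

**Theorem.** *Assume (O) and (S). For every $f\in H_e^{s-1,\ell-2}(\Omega)^{\bullet,-}$, the equation $Pu=f$ has a solution with*
$$\|u\|_{H_e^{s,\ell}(\Omega)^{\bullet,-}}\le C\|f\|_{H_e^{s-1,\ell-2}(\Omega)^{\bullet,-}}.$$
*The solution is unique in $H_e^{-\infty,\ell}(\Omega)^{\bullet,-}$.*

This is the main theorem of [H] (Theorem 3.18, stated informally as Theorem 1.2). Hintz also assumes that $\Omega$ is non-refocusing. That condition guarantees that admissible orders exist, but we do not need it once $s$ is given. His subsequent results on higher b-regularity are not treated here.

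### 1.2. Previous work

Cheeger and Taylor [CT] analysed waves on exact cones. Melrose and Wunsch [MW] and Melrose, Vasy and Wunsch [MVW] developed edge propagation estimates for static metrics, where solvability comes from self-adjointness. Hintz treated stationary non-symmetric operators at high frequency in [H2], and proved the theorem above in [H]. I know of no other proof of it.

### 1.3. What is new

The contribution is the proof, which uses no result of [H]. It does not trace geodesics, invert the model operator, or patch local solutions.

| Steps in [H] | Replacement here |
|---|---|
| Geodesic dynamics; two sharply localized radial point estimates joined by propagation estimates (§§2, 3.2, 3.3) | One explicit multiplier (Proposition 2) |
| Fredholm theory and limiting absorption in the b-scattering calculus; Fourier description of variable order spaces; Paley–Wiener argument (§§3.4, A.3) | A compactness argument in crude norms (Lemmas 4 and 5) |
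| Energy estimates in wedges; solvability on small domains; concatenation (§§3.3, 3.5) | One weighted estimate on the whole domain (Proposition 6) |
| Auxiliary global order functions and interpolation, for uniqueness in $H_e^{-\infty,\ell}$ (§3.5) | A regularizer that leaves the thresholds unchanged (Corollary 3(a)) |

We conjugate $P$ by $e^{\gamma\psi}$, where $\gamma$ is large and $\psi$ is a time function tending to $\mp\infty$ at the initial and final boundary. The multiplier then controls everything except bounded edge frequencies within distance about $1/\gamma$ of the curve. There the coefficients can be frozen, and (S) controls what remains.

Several ideas are borrowed. The division into a regularity estimate and a model problem is Hintz's. Exponential weights with a large parameter are classical [K], and weights singular at both ends of the time interval are used in [FI]. The global escape function is in the spirit of [FS]. Lemma 4 uses module regularity [HMV], as does [H].

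## 2. Standard tools

Let $Y$ be a Riemannian manifold of bounded geometry. We write $C_b^\infty$ for objects bounded with all covariant derivatives. A function $f>0$ is *slowly varying* if $\mathrm d\log f\in C_b^\infty$. We define $L^2$ using a slowly varying multiple of the Riemannian density. Let $\langle\zeta\rangle\ge1$ be a smooth function of $|\zeta|$, equal to $1$ for $|\zeta|\le1$ and to $|\zeta|$ for $|\zeta|\ge2$.

A *weight* is a function $m>0$ on $T^*Y$ such that, in normal coordinates,
$$\langle\zeta\rangle^{-C}\lesssim\frac{m(x,\zeta)}{m(x,0)}\lesssim\langle\zeta\rangle^{C},\qquad |\partial_x^i\partial_\zeta^j\log m|\lesssim\langle\zeta\rangle^{-|j|}\log(2+|\zeta|)\quad(|i|+|j|\ge1).$$
Let $S(m)$ be the class of matrix symbols with
$$|\partial_x^i\partial_\zeta^jB|\lesssim m\langle\zeta\rangle^{-|j|+(|i|+|j|)/10}.$$
Let $\Psi(m)$ be the corresponding uniformly properly supported operators, and $H(m)$ the Sobolev space, with norm $\|\cdot\|_{(m)}$. For $m=\langle\zeta\rangle^s$ we write $H^s$ and $\|\cdot\|_s$.

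We use the calculus of [Hö, §§18.4–18.6] and [BC] in uniform charts, as in [Sh]. Its constants depend only on the bounds above and on the geometry.

**(T1) Symbol calculus.** The usual rules for products, adjoints and elliptic parametrices hold. Operators in $\Psi(m_1)$ map $H(m_1m_2)$ to $H(m_2)$. We have $H(1)=L^2$ and $H(m)^*=H(1/m)$, and $C_c^\infty$ is dense. If the $\chi_i$ are bounded in $C_b^\infty$ and each unit ball meets boundedly many of their supports, then
$$\Big\|\sum\chi_iu\Big\|_{(m)}^2\lesssim\sum\|\chi_iu\|_{(m)}^2\lesssim\|u\|_{(m)}^2.$$

**(T2) Gårding's inequality.** Suppose $A=A^*\in\Psi(m^2\langle\zeta\rangle^{1/10})$ has symbol $\ge cm^2$ for large $|\zeta|$, with $c>0$. Then, for every $l$,
$$\langle Au,u\rangle\ge c'\|u\|_{(m)}^2-C_l\|u\|^2_{(m\langle\zeta\rangle^{-l})},\qquad u\in C_c^\infty.$$
This is the sharp Gårding inequality for systems [Hö, Theorem 18.6.14], applied after subtracting $cm^2$, followed by interpolation.

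**(T3) Friedrichs' lemma.** Let $L$ be a second order differential operator with $C_b^\infty$ coefficients and scalar principal symbol. Suppose $u\in H(m)$ and $Lu\in H(m/\langle\zeta\rangle)$. Then there are $u_l\in C_c^\infty$ that converge to $u$ in every $H(m')$ containing $u$, with $Lu_l\to Lu$ in $H(m/\langle\zeta\rangle)$.

Indeed, take $u_l=J_lu$, with compactly supported mollifiers $J_l$ bounded in $\Psi^0_{1,0}$. The commutators $[L,J_l]$ are bounded in $\Psi^1_{1,0}$ and tend to zero on $C_c^\infty$, hence strongly.

**(T4) Elliptic operators on a cylinder** [M, Chapter 5]. Consider a translation-invariant second order elliptic operator on $\mathbb R\times Z$. If its Fourier transform is invertible on $Z$ at every real frequency, then it is an isomorphism $H^{l+2}\to H^l$ for every $l$.

## 3. A complete metric and a time function

Compose each $F_i$ with a non-decreasing function that is the identity near $0$ and constant on either side of a small interval. We may then assume the following on a precompact neighbourhood $U$ of $\bar\Omega$. Each $F_i$ is constant on the fibres, and $\mathrm dF_i$ is a bounded non-negative multiple of a uniformly past timelike covector. The multiple is $1$ where $|F_i|$ is small. Shrink $U$ so that (O) holds over $\bar U$, with $p_*,q_*$ now computed over $\bar U\cap\partial M$.

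For small $\delta>0$, the set
$$\Omega_\delta=U\cap\{F_i>-\delta,\ i\text{ initial}\}\cap\{F_i<\delta,\ i\text{ final}\}$$
is precompact in $U$. A *$\delta$-domain* is a set
$$D=\Omega_\delta\cap\{F_i<0,\ i\in J\},$$
where $J$ is any set of indices, possibly empty.

Thus $D$ is defined by inequalities $d_i>0$, where each $d_i$ has the form $F+\delta$, $\delta-F$ or $-F$. Put $\epsilon_i=1$ in the first case and $\epsilon_i=-1$ in the others. Define
$$\frac1d=\sum_i\frac1{d_i},\qquad \frac1\rho=\frac1r+\frac1d,\qquad \kappa=\frac\rho d=1-\frac\rho r.$$
Give $Y=D\setminus\partial M$ the metric $\rho^{-2}g^+$ and the density $\rho^{-n}|\mathrm dg|$.

The edge metric $r^{-2}g^+$ has bounded geometry over $\bar U$. The components of $\mathrm dF_i$ in the frame $\mathrm dt,\mathrm dr,r\,\mathrm d\omega$ are smooth up to $\partial M$. Since $\rho\le\min(r,d_i)$, it follows that $Y$ has bounded geometry and that $r,d_i,d,\rho,\kappa$ are slowly varying. **All bounds in §§3–4 are uniform in $\delta$ and $D$.**

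On a compact subset of $D$, which may meet $\partial M$, we have $\rho\approx r$. There $\rho^\beta H^s(Y)$ coincides with $H_e^{s,\ell}$.

We write $O(\kappa)$ for $\kappa$ times an element of $C_b^\infty$. In particular $r=O(\kappa)$. The operator
$$L=\rho^{2-\beta}P\rho^\beta$$
has $C_b^\infty$ coefficients and principal symbol $G=\rho^2g^{-1}$. Since $\rho=r(1-\kappa)$,
$$L=N_t+O(\kappa)\quad\text{where $\kappa$ is small.}\tag{3}$$

**Lemma 1.** *There is a real function $\psi$ on $Y$ with the following properties.*

*(a) $\psi-\sum\epsilon_i\log d_i\in C_b^\infty$.*

*(b) $\mathrm d\psi=y_1\theta$, where $\theta\in C_b^\infty$ is past timelike, $G(\theta)=-1$, and $\log(y_1/\kappa)\in C_b^\infty$.*

*(c) Where $\kappa$ is small, $\psi$ depends only on $t$, with $\psi'\approx1/d$ and $|\psi^{(j)}|\lesssim d^{-j}$ for $j\ge1$.*

*Proof.* Put $\psi_0=t+\sum\epsilon_i\log d_i$. Its differential is $\mathrm dt$ plus a sum of terms $\mathrm dF/d_i$. By convexity of the timelike cone, it is uniformly timelike, of $g^+$-length comparable to $1/d$. So $\psi_0$ satisfies (a) and (b).

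Where $\kappa$ is small, put $\psi_1(t)=\psi_0|_{r=0}$. Since $d_i|_{r=0}=d_i+O(r)$, this function satisfies (a)–(c) there, and $\psi_1-\psi_0=O(\kappa)$.

Let $0\le\chi\le1$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
$$\psi=\psi_0+\chi(-c\log\kappa)(\psi_1-\psi_0).$$
Then $\mathrm d\psi$ is a convex combination of $\mathrm d\psi_0$ and $\mathrm d\psi_1$, plus an error of length $\lesssim c\kappa$ in the metric of $Y$. A small fixed $c>0$ gives all three properties. ∎

For $\gamma\ge1$ put $y=\gamma y_1\approx\gamma\kappa$, and let $\tau=G(\theta,\zeta)$. Then
$$L_\gamma:=e^{-\gamma\psi}Le^{\gamma\psi}=L+yQ+y^2.\tag{4}$$
Here $Q=y_1^{-1}[L,\psi]$ has $C_b^\infty$ coefficients and principal symbol $-2i\tau$. Since $\theta$ is a unit timelike covector, $G+2\tau^2\approx|\zeta|^2$. Where $\kappa$ is small, $\tau=\sigma+O(\kappa)|\zeta|$.

We also consider the **model case**. There $Y$ is replaced by $Y_0=\mathbb R_t\times(0,\infty)_r\times Z$, with metric $r^{-2}(\mathrm dt^2+\mathrm dr^2)+h$ and density $\mathrm dt\,\mathrm dr\,\mathrm dh/r$. The operator $L=L_\gamma=N$ is any model operator, with its own thresholds. We set $\rho=r$, $\tau=\sigma$ and $\kappa=y=0$.

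In both cases, $\mathsf H=H_G/(2\tau)$ is future-directed on both halves of $\Sigma$. In the collar put
$$\mu=\frac{2\sigma\xi}{\sigma^2+\xi^2+|\eta|^2}\in[-1,1],$$
and cut this function off away from $\partial M$. Over $\partial M$, we have $\mu=-1$ exactly on $\mathcal R_{\rm in}$ and $\mu=1$ exactly on $\mathcal R_{\rm out}$.

In the model case, $H_Gr=2\xi r$, $H_G\sigma=2\xi\sigma$ and $H_G\xi=2\sigma^2$, while $\mu=\xi/\sigma$ on $\Sigma$. By (3), in both cases we have on $\Sigma$
$$\mathsf H\log\rho,\ \ \mathsf H\log|\tau|,\ \ \mathsf H\log|\zeta|\ =\ \mu+O(\kappa),\qquad \mathsf H\mu=1-\mu^2+O(\kappa).\tag{5}$$
Where $\kappa$ is not small, these identities only assert boundedness.

## 4. The multiplier estimate

Consider a family of weights $m\lesssim\langle\zeta\rangle^C$ with uniform bounds. We call it *admissible* if
$$\mathsf H\log m\le w+C\kappa\quad\text{on }\Sigma\cap\{|\zeta|\ge2\},$$
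where $w$ is a fixed smooth function on the edge cosphere bundle such that
$$w<-p_*\ \text{ on }\mathcal R_{\rm in},\qquad w<q_*\ \text{ on }\mathcal R_{\rm out}.$$
In the model case we require $w$ to be independent of $t,r$. By (O) and (5), the weight $\langle\zeta\rangle^s$ is admissible, with $w=s\mu$.

**Proposition 2.** *Fix an admissible family and $j\in\mathbb N$. For large $\gamma$, if $u\in H(m)$ and $L_\gamma u\in H(m/\langle\zeta\rangle)$, then*
$$\|u\|_{(m)}\le C_\gamma\|L_\gamma u\|_{(m/\langle\zeta\rangle)}+C\|\langle y\rangle^{-j}u\|_{-j}.$$
*The constants are uniform in $m$ and $D$, and $C$ is independent of $\gamma$. The estimate also holds in the model case.*

*Proof.* By (T3) we may take $u\in C_c^\infty$.

*Step 1: a symmetrizer.* Write $L=\nabla^*G\nabla+L_1$. Let $S$ be $i/\tau$ times the principal symbol of the first order operator $L_1$, and put $X=S+\mu-2w$. By (1),
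$$X=2(\alpha_{\rm out}-w)\ \text{ on }\mathcal R_{\rm out},\qquad X=2(-w-\alpha_{\rm in})\ \text{ on }\mathcal R_{\rm in}.$$
So on the radial sets the spectrum of $X$ lies in the open right half-plane. There the positive matrix
$$K_0=\int_0^\infty e^{-\lambda X^*}e^{-\lambda X}\,\mathrm d\lambda$$
satisfies $K_0X+X^*K_0=1$. Extend $K_0$ to a smooth positive matrix on the cosphere bundle, independent of $t,r$ in the model case.

Let $\mathsf H$ and $H_G$ act on matrices through the connection, and define
$$\Gamma(K)=KX+X^*K-2\mathsf HK.$$
On the cosphere bundle, $\mathsf H$ vanishes at the radial sets, so $\Gamma(K_0)=1$ there. For $K=e^{-C_0\mu}K_0$, (5) gives
$$\Gamma(K)=e^{-C_0\mu}\big(\Gamma(K_0)+2C_0(1-\mu^2)K_0\big)\quad\text{on }\Sigma\cap\{r=0\}.$$
By compactness, this is positive definite for large $C_0$. Hence $\Gamma(K)\ge c-C\kappa$ on all of $\Sigma$, with $c>0$.

*Step 2: the commutator.* Put $B=m^2\langle\zeta\rangle^{-2}K$, cut off near $\zeta=0$. Let $A=A^*$ have principal symbol $\tau B$. Then $i(AL-L^*A)$ has principal symbol
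$$m^2\Phi:=-H_G(\tau B)+\tau^2(BS+S^*B).$$
On $\Sigma$, for large $\zeta$, (5) and admissibility give
$$\Phi=\tau^2\langle\zeta\rangle^{-2}\big(\Gamma(K)+4(w-\mathsf H\log m)K+O(\kappa)\big)\ge c-C\kappa.$$
Moreover $|\partial_x^i\partial_\zeta^l\Phi|\lesssim\langle\zeta\rangle^{-|l|}\log(2+|\zeta|)$ for all $i,l$.

Let $\pi$ be a homogeneous fibrewise retraction of a conic neighbourhood of $\Sigma$ onto $\Sigma$. Let $\chi$ be a homogeneous cutoff to that neighbourhood, equal to $1$ near $\Sigma$. Put $\Phi_0=\chi\,\Phi\circ\pi+1-\chi$. Since $\partial_\zeta G\neq0$ on $\Sigma$, Taylor's formula gives, for all large $\zeta$,
$$\Phi=\Phi_0+G\Phi_1,\qquad \Phi_0\ge c-C\kappa,\qquad \Phi_1=\Phi_1^*\in S(\langle\zeta\rangle^{-2+1/10}).$$

*Step 3: positivity.* Define the multiplier and a weight by
$$W=-iA+y\operatorname{Op}(B)-\tfrac12\operatorname{Op}(m^2\Phi_1),\qquad \tilde m^2=m^2\big(\langle y\rangle+\langle y\rangle^3\langle\zeta\rangle^{-2}\big).$$
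Expand $W^*L_\gamma+L_\gamma^*W$ using (4).

The terms without $y$ have principal symbol $m^2(\Phi-G\Phi_1)=m^2\Phi_0$. Each term containing $y$ lies in $\Psi(\tilde m^2)$, uniformly in $\gamma$, and those that also contain $\Phi_1$ are of lower order. Since
$$\operatorname{Re}\big[(i\tau+y)(G-2iy\tau+y^2)\big]=y(G+2\tau^2+y^2),$$
the total symbol is
$$m^2\Phi_0+2y(G+2\tau^2+y^2)B\quad\text{modulo }S(\tilde m^2\langle\zeta\rangle^{-1/2}).$$
For large $\zeta$ the displayed expression is at least
$$m^2\big(c-C\kappa+cy+cy^3\langle\zeta\rangle^{-2}\big).$$
As $y\approx\gamma\kappa$, this is $\gtrsim\tilde m^2$ once $\gamma$ is large.

The operator $W:H(m)\to H(\langle\zeta\rangle/m)$ has norm at most $C_\gamma$. Also $m\le\tilde m\lesssim\langle y\rangle^2m$. So (T2) and Cauchy–Schwarz give, for every $l$,
$$\|u\|_{(m)}\le C_\gamma\|L_\gamma u\|_{(m/\langle\zeta\rangle)}+C\|\langle y\rangle^2u\|_{(m\langle\zeta\rangle^{-l})}.$$

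*Step 4: the power of $y$.* By (4), $(1+y^2)u=L_\gamma u-(L+yQ-1)u$. Hence, for $l\ge1$ and $\nu\in\mathbb R$,
$$\|\langle y\rangle^\nu u\|_{(m\langle\zeta\rangle^{-l})}\le C_\gamma\|L_\gamma u\|_{(m/\langle\zeta\rangle)}+C\|\langle y\rangle^{\nu-1}u\|_{(m\langle\zeta\rangle^{2-l})}.$$
Apply this $j+2$ times, starting from $\nu=2$ and a large $l$. Then use $m\lesssim\langle\zeta\rangle^C$. ∎

In the model case we need only the orders
$$s_{p,q}=\tfrac12(1-\mu)\,p+\tfrac12(1+\mu)\,q.$$
By (5), they are non-increasing along $\mathsf H$ when $p\ge q$.

**Corollary 3.**

*(a) Given $j$, if $\gamma$ is large, every $u\in H^{-j}(Y)$ with $L_\gamma u=0$ lies in $H^s(Y)$.*

*(b) Let $N$ be a model operator. Suppose $Nu=0$ and $u\in H^{s_{p,q}}(Y_0)$ for some $p>p_*(N)$ and some $q$. Then $u\in H^{s_{p',q'}}(Y_0)$ for all $p'$ and all $q'<q_*(N)$.*

*Proof.* In each case we give an admissible family $m_\varepsilon$, $0\le\varepsilon\le1$, such that $u\in H(m_\varepsilon)$ for $\varepsilon>0$ and $m_0$ is the desired weight. Proposition 2 bounds $\|u\|_{(m_\varepsilon)}$ uniformly, and weak compactness gives $u\in H(m_0)$.

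(a) Take
$$m_\varepsilon=\langle\zeta\rangle^s\big(1+\varepsilon\langle\zeta\rangle/\rho\big)^{-l},\qquad l=j+\sup|s|.$$
Since $\rho$ is bounded, $m_\varepsilon\le C_\varepsilon\langle\zeta\rangle^{-j}$. By (5), $\mathsf H\log(|\zeta|/\rho)=O(\kappa)$. So the family is admissible with the same $w=s\mu$ as before.

(b) By decreasing $q$ and increasing $p'$, we may assume $q\le\min(p,q')$ and $p'-p\ge q'-q$. Then $s_{p,q}$ and $s_1:=s_{p',q'}-s_{p,q}\ge0$ are non-increasing along $\mathsf H$. Take
$$m_\varepsilon=\langle\zeta\rangle^{s_{p,q}}\left(\frac{(1+\varepsilon)\langle\zeta\rangle}{1+\varepsilon\langle\zeta\rangle}\right)^{s_1}.$$
Both bases are at least $1$, so
$$\mathsf H\log m_\varepsilon\le s_{p,q}\,\mu+\frac{s_1\mu}{1+\varepsilon\langle\zeta\rangle}\le s_{p,q}\,\mu+\tfrac12s_1(1+\mu)=:w.$$
This $w$ equals $-p$ on $\mathcal R_{\rm in}$ and $q'$ on $\mathcal R_{\rm out}$. ∎

## 5. The model problem

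Let $N$ be a model operator, and put $N^\gamma=e^{-\gamma t}Ne^{\gamma t}$ for $\gamma\ge0$. On the cylinder we use the norms
$$|v|_j=\|\langle r\rangle^{-j}v\|_{H^{-j}(\mathcal C)}.$$
For $u$ on $Y_0$ and $\lambda\in\mathbb R\setminus\{0\}$, define
$$u_\lambda(r,\omega)=\int e^{i\lambda t}\,u\Big(t,\frac r{|\lambda+i\gamma|},\omega\Big)\,\mathrm dt,\qquad z=\frac{\lambda+i\gamma}{|\lambda+i\gamma|}.$$
Then $(N^\gamma u)_\lambda=N(z)u_\lambda$. For integers $i,j\ge0$, uniformly in $\gamma$,
$$\|\langle\gamma r\rangle^{-j}u\|_{-2j}^2\lesssim\int|u_\lambda|_j^2\,\mathrm d\lambda,\qquad \int|u_\lambda|_{i+j}^2\,\mathrm d\lambda\lesssim\|\langle\gamma r\rangle^{-i}u\|_{-j}^2.\tag{6}$$
To see this, pass to the dual inequalities, which involve only non-negative integer orders. They follow from Plancherel's theorem, because $r\partial_t$ becomes $-ir\lambda$ and
$$\max(\langle r\lambda\rangle,\langle r\gamma\rangle)\lesssim\langle r|\lambda+i\gamma|\rangle\lesssim\langle r\lambda\rangle\langle r\gamma\rangle.$$

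Fix $p>p_*(N)$ and $q\in\mathbb R$. Quantize $\langle\zeta\rangle^{s_{p,q}}$ using the exponential map and parallel transport. The resulting elliptic, properly supported operator $\Lambda$ commutes with translations in $t$ and dilations in $(t,r)$, since these are isometries of $Y_0$. Define
$$\Lambda(\lambda)v=e^{i\lambda t}\Lambda(e^{-i\lambda t}v).$$
Then $(\Lambda u)_\lambda=\Lambda(\operatorname{Re}z)u_\lambda$. We need no further description of $\Lambda(\lambda)$.

**Lemma 4.** *Let $|z|=1$ and $\operatorname{Im}z\ge0$. Suppose $N(z)v=0$, $|v|_k<\infty$ for some $k$, and $\Lambda(\operatorname{Re}z)v\in L^2(\mathcal C)$. Then $v$ is a mode.*

*Proof.* The operator $N(z)$ is uniformly elliptic on the half-cylinder $r\le2$. This gives the required bounds for $r\le1$.

*Case $\operatorname{Im}z>0$.* On $r\ge1$ use the cone metric $\mathrm dr^2+r^2h$. There $r^{-2}N(z)$ equals $\nabla^*\nabla-z^2$, up to a first order operator with coefficients $O(1/r)$. By elliptic regularity, $v$ and $\nabla v$ grow at most polynomially.

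Pair the equation with $\chi(r/R)^2v$, where $\chi\in C_c^\infty(0,\infty)$ is real. Since $z^2\notin[0,\infty)$,
$$\int\chi^2(|\nabla v|^2+|v|^2)\lesssim\Big|\int\chi^2(|\nabla v|^2-z^2|v|^2)\Big|\lesssim\frac1R\int_{\operatorname{supp}\chi(\cdot/R)}(|\nabla v|^2+|v|^2).$$
So any polynomial bound on these integrals improves itself by one power of $R$. Iteration and elliptic regularity give rapid decay of all derivatives.

*Case $z=\pm1$.* Choose a nonzero $\chi\in C_c^\infty(1,2)$ and put
$$u(t,r,\omega)=\int\chi(\lambda)\,e^{-iz\lambda t}\,v(\lambda r,\omega)\,\mathrm d\lambda.$$
Then $Nu=0$. With $\gamma=0$ we have $u_{z\lambda}=2\pi\chi(\lambda)v$. Thus $u\in H^{-2k}$ by (6), and $\Lambda u\in L^2$ by Plancherel. So $u\in H^{s_{p,q}}$.

Fix $l\in\mathbb N$ with $-l<q_*(N)$. By Corollary 3(b),
$$u\in H^{s_{p',-l}}\quad\text{for all }p'.\tag{7}$$

We claim that $u'=(u,V_+u,\nabla_Zu)$ solves a model equation with the same $q_*$. From $[V_+,V_-]=V_++V_-$ we get
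$$0=V_+Nu=N(V_+u)+(V_++V_-)(V_+u+\alpha_{\rm out}u).$$
Applying $\nabla_Z$ instead gives
$$0=\big(V_-V_++\alpha_{\rm out}V_-+(1-\alpha_{\rm in})V_+\big)\nabla_Zu+(\nabla_Z\alpha_{\rm out})V_-u-(\nabla_Z\alpha_{\rm in})V_+u+\nabla_Z\Delta u.$$
The last term is $\nabla_Z^*\nabla_Z(\nabla_Zu)$ plus a first order operator on $Z$ applied to $(u,\nabla_Zu)$. So the system for $u'$ has the form (1). Its coefficient of $V_-$ is block triangular, with diagonal blocks $\alpha_{\rm out}$, $\alpha_{\rm out}+1$ and $1\otimes\alpha_{\rm out}$. This proves the claim.

By (7), $u'\in H^{s_{p',-l-1}}$ for all $p'$. Corollary 3(b), applied to the new system, shows that $u'$ also satisfies (7). By induction, every $V_+^i\nabla_Z^ju$ lies in $H^{-l}$.

The second inequality in (6) now gives
$$\big|(r\partial_r-izr)^i\nabla_Z^jv\big|_l<\infty\quad\text{for all }i,j.$$
The function $\langle r\rangle^{-l}e^{-izr}$ has $l$ bounded derivatives on $\mathcal C$. Hence all $(r\partial_r)^i\nabla_Z^j(e^{-izr}v)$ lie in $\langle r\rangle^{2l}H^{-l}(\mathcal C)$. By Sobolev embedding they are all $O(\langle r\rangle^{2l})$. ∎

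**Lemma 5.** *Let $N=N_{t_0}$ with $t_0\in I_0$. Let $k\in\mathbb N$ and $j=2k+10$. For every $\varepsilon>0$ there is $C$ such that, for all $\gamma\ge0$ and $u\in C_c^\infty(Y_0)$,*
$$\|\langle\gamma r\rangle^{-j}u\|_{-j}\le\varepsilon\big(\|u\|_{-k}+\|u\|_{s_{p,q}}\big)+C\|\langle\gamma r\rangle^{-3}N^\gamma u\|_{-k-2}.$$

*Proof.* By (6) and Plancherel, it suffices to show that for every $\varepsilon>0$ there is $C$ with
$$|v|_{k+5}\le\varepsilon\big(|v|_k+\|\Lambda(\operatorname{Re}z)v\|_{L^2}\big)+C|N(z)v|_{k+5}$$
for all $v\in C_c^\infty(\mathcal C)$ and all $z$ on the closed upper unit semicircle.

Suppose this fails. Then there are $z_l\to z$ and $v_l$ such that
$$|v_l|_{k+5}=1,\qquad |v_l|_k+\|\Lambda(\operatorname{Re}z_l)v_l\|_{L^2}\le1/\varepsilon,\qquad |N(z_l)v_l|_{k+5}\to0.$$
Pass to a subsequence converging weakly for $|\cdot|_k$. Since $\Lambda$ is continuous on distributions, the limit satisfies the hypotheses of Lemma 4. By (S), it is zero.

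Let $\chi(r)$ equal $1$ for $r\le1$ and $0$ for $r\ge2$. Rellich's theorem gives $|(1-\chi)v_l|_{k+5}\to0$. Next,
$$N(0)(\chi v_l)=\chi N(z_l)v_l+[N(0),\chi]v_l+\chi\big(N(0)-N(z_l)\big)v_l.$$
The commutator is a compactly supported first order operator. The last operator has order zero and coefficients $O(r)$. By Rellich's theorem again, the right side tends to zero in $H^{-k-5}(\mathcal C)$.

By (S) and (T4), $\chi v_l\to0$ in $H^{-k-3}(\mathcal C)$. So $|v_l|_{k+5}\to0$, a contradiction. ∎

## 6. The Carleman estimate

**Proposition 6.** *If $\delta$ is small and $\gamma$ is large, then on every $\delta$-domain*
$$\|u\|_s\le C_\gamma\|L_\gamma u\|_{s-1},\qquad \|u\|_{1-s}\le C_\gamma\|L_\gamma^*u\|_{-s}.$$
*Each inequality holds whenever both of its sides are finite.*

*Proof.* The second estimate is the first one for $L^*$, with $t$ and $\psi$ replaced by $-t$ and $-\psi$. Indeed, this replaces $N_t$ by $\tilde N_t$, reverses $\mathsf H$, and exchanges the radial sets. So (S) is preserved, and by (2) the order $1-s$ satisfies (O).

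For the first estimate, (T3) lets us take $u\in C_c^\infty(Y)$. Fix $k\in\mathbb N$ with $s\ge-k$, and put $j=2k+10$. By Proposition 2, it suffices to prove the following. Given $\varepsilon>0$, for small $\delta$ and large $\gamma$,
$$\|\langle y\rangle^{-j}u\|_{-j}\lesssim\varepsilon\|u\|_s+C_\varepsilon\|L_\gamma u\|_{s-1}.\tag{8}$$
Here and below, the constants implied by $\lesssim$ are independent of $\varepsilon,\delta,\gamma$.

*Choice of $\delta$.* Let $t_0\in I_0$. Choose $p>p_*$ below the minimum of $s$ on $\mathcal R_{\rm in}$. Since $\mu>-1$ off $\mathcal R_{\rm in}$, we can choose $q$ so negative that $s_{p,q}\le s$ near the fibre over $t_0$.

Where $\kappa$ is small, the norms of $Y$ and $Y_0$ are uniformly equivalent. So Lemma 5 gives
$$\|\langle\gamma'r\rangle^{-j}v\|_{-j}\le\varepsilon\|v\|_s+C(t_0,\varepsilon)\,\|\langle\gamma'r\rangle^{-3}N_{t_0}^{\gamma'}v\|_{-k-2}\tag{9}$$
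for all $\gamma'\ge0$ and all $v\in C_c^\infty$ supported where $|t-t_0|$ and $\kappa$ are less than some $\nu(t_0)>0$.

Decrease $\nu(t_0)$ so that $C(t_0,\varepsilon)\nu(t_0)\le\varepsilon$. Finitely many intervals $|t-t_0|<\nu(t_0)/2$ cover $I_0$. Take $\delta$ so small that they cover $\Omega_\delta\cap\partial M$.

*Localization.* Choose $\varphi\in C_c^\infty(-1,1)$ with $\sum_{i\in\mathbb Z}\varphi(\cdot-i)=1$. With $\chi$ as in the proof of Lemma 5, put
$$\chi_i=\chi(\gamma^{-1/4}y)\,\varphi(\gamma^{1/2}\psi-i).$$
If $D\cap\partial M$ lies over several time intervals, split each $\chi_i$ accordingly.

Within unit distance of $\operatorname{supp}\chi_i$ we have $\kappa\lesssim\gamma^{-3/4}$. So all derivatives of $\gamma^{1/2}\psi$ are $O(\gamma^{-1/4})$ there. In particular, (T1) applies to the family $\chi_i$, uniformly in $\gamma$.

On the same set, $\psi$ varies by $O(\gamma^{-1/2})$. By Lemma 1(c), so do $t$ and $\log\psi'(t)$. Thus for large $\gamma$ this set lies in one of the chosen regions where (9) holds. On it, for some constant $\gamma_i$,
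$$\gamma\psi'(t)=\gamma_i\big(1+O(\gamma^{-1/2})\big),\qquad y\approx\gamma_ir.$$

There $L_\gamma$ arises from $L$ by replacing $r\partial_t$ with $r\partial_t+\gamma\psi'(t)r$. By (3), the coefficients of
$$\langle y\rangle^{-2}\big(L_\gamma-N_{t_0}^{\gamma_i}\big)$$
are $O(\nu(t_0)+\gamma^{-1/2})$, with all derivatives. For large $\gamma$, (9) therefore gives
$$\|\langle y\rangle^{-j}\chi_iu\|_{-j}\lesssim\varepsilon\|\chi_iu\|_s+C_\varepsilon\|\langle y\rangle^{-3}L_\gamma(\chi_iu)\|_{-k-2}.\tag{10}$$

*Summation.* The first order operator $\langle y\rangle^{-3}[L_\gamma,\chi_i]$ is supported in $\operatorname{supp}\chi_i$, and its coefficients are $O(\gamma^{-1/4})$ in $C_b^\infty$. Indeed, derivatives of the second factor of $\chi_i$ are $O(\gamma^{-1/4})$, and derivatives of the first factor are supported in $y\ge\gamma^{1/4}$. Likewise,
$$\langle y\rangle^{-j}\Big(1-\sum\chi_i\Big)=O(\gamma^{-1/4})\quad\text{in }C_b^\infty.$$
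Square (10) and sum over $i$ using (T1). We obtain
$$\|\langle y\rangle^{-j}u\|_{-j}\lesssim\big(\varepsilon+C_\varepsilon\gamma^{-1/4}\big)\|u\|_s+C_\varepsilon\|L_\gamma u\|_{s-1}.$$
For large $\gamma$ this is (8). ∎

## 7. Proof of the theorem

Fix $\delta$ as in Proposition 6, and let $Y,\rho,\psi$ belong to $\Omega_\delta$.

**Causality.** Let $Y',\rho',\psi'$ belong to the $\delta$-domain $\Omega_\delta\cap\{F_i<0,\ i\in J\}$. We claim that, given $j$, for all large $\gamma$,
$$u\in\rho^\beta e^{\gamma\psi}H^{-j}(Y),\quad Pu=0\text{ on }Y'\quad\Longrightarrow\quad u=0\text{ on }Y'.\tag{11}$$

Put $d_*=\prod_{i\in J}|F_i|$. On $Y'$ we have $1\le\rho/\rho'\lesssim1/d_*$. By Lemma 1(a), $e^{\psi-\psi'}$ is $d_*$ times a positive function whose logarithm lies in $C_b^\infty(Y')$.

Elements of $H^{-j}(Y)$ are sums of derivatives of order at most $j$ of $L^2$ sections. Comparing the two metrics and densities, their restrictions lie in $(\rho/\rho')^{j+n/2}H^{-j}(Y')$. Hence, for $\gamma\ge j+n/2+|\beta|$,
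$$v:=(\rho')^{-\beta}e^{-\gamma\psi'}u\in H^{-j}(Y').$$
This $v$ is annihilated by the operator $L_\gamma$ of $Y'$. For large $\gamma$, Corollary 3(a) gives $v\in H^s(Y')$, and Proposition 6 gives $v=0$. This proves (11).

**Uniqueness.** Suppose $u\in H_e^{-j,\ell}(\Omega)^{\bullet,-}$ and $Pu=0$. Choose a representative of $u$ with compact support in $\Omega_\delta$. It lies in $\rho^\beta e^{\gamma\psi}H^{-j}(Y)$ for every $\gamma$. Apply (11), with $J$ the set of final indices, to get $u=0$.

**Existence.** Fix $j$ with $s\ge-j$. Fix $\gamma$ so large that Proposition 6 and (11) hold for all $J$. Let $\chi\in C_c^\infty(\Omega_\delta)$ equal $1$ near $\bar\Omega$.

Choose a representative $\tilde f$ of $f$ with norm at most $2\|f\|$, and put
$$f_\gamma=e^{-\gamma\psi}\rho^{2-\beta}\chi\tilde f\in H^{s-1}(Y).$$
By the second estimate of Proposition 6,
$$|\langle f_\gamma,\phi\rangle|\le C\|f\|\,\|L_\gamma^*\phi\|_{-s},\qquad\phi\in C_c^\infty(Y).$$
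The Hahn–Banach theorem gives $v\in H^s(Y)$ with $L_\gamma v=f_\gamma$ and $\|v\|_s\le C\|f\|$. Then $\tilde u=\rho^\beta e^{\gamma\psi}v$ solves $P\tilde u=\chi\tilde f$ on $Y$.

For each initial index $i$, the source $\tilde f$ vanishes on $\{F_i<0\}$. By (11) with $J=\{i\}$, so does $\tilde u$. Therefore $\chi\tilde u$ represents an element $u\in H_e^{s,\ell}(\Omega)^{\bullet,-}$ with $Pu=f$ and $\|u\|\le C\|f\|$. ∎
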